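\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{\sf E}}
\renewcommand{\Pr}{\operatorname{\sf P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dtree}{D^{\mathrm{tree}}}
\newcommand{\Dind}{D^{\mathrm{ind}}}
\def\eps{\varepsilon}

\title{Hamilton Cycles via Three Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the union of three independent uniformly random spanning trees of the complete graph contains a Hamilton cycle with probability tending to one. This answers a question of Frieze. The previous bound, due to Frieze, Karo\'nski and Thoma (1999), was five trees, and two trees are not enough.

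The proof develops an idea from the work of Goyal, Rademacher and Vempala on unions of random spanning trees: in a random tree, every vertex behaves roughly as if it had picked a random neighbor. We show that for every fixed $k\ge2$, once $k$ trees are superposed, the dependence between these picks does not affect any high-probability property. An event of probability $\delta$ in the random $k$-out digraph has probability $O(\sqrt\delta)$ in the corresponding union of rooted trees. We combine this with a strengthening of the Bohman--Frieze theorem on Hamilton cycles in $3$-out graphs, in which a bounded number of picks may be missing.
\end{abstract}

\section{Introduction}

This paper shows that a union of a few random spanning trees inherits the typical properties of a much simpler random graph, and uses this to find the number of trees needed for a Hamilton cycle. We first explain where the question comes from.

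Goyal, Rademacher and Vempala \cite{GRV} call the union of $k$ spanning trees of a graph a \emph{$k$-splicer}. Their interest was in routing. A tree is cheap to store but offers only one path between two vertices, while a union of random trees is still sparse and can be far better connected. They proved that two uniformly random spanning trees of the complete graph already form an expander with high probability.

A Hamilton cycle asks for more than this kind of expansion, since it constrains every vertex exactly. Frieze, Karo\'nski and Thoma \cite{FKT} showed that, with high probability, two random trees contain a perfect matching and five contain a Hamilton cycle. Two trees do not contain a Hamilton cycle, because their union has too many vertices of degree two. Whether three trees suffice is a problem in Frieze's survey of Hamiltonicity in random graphs \cite{FriezeBib}. As far as we know, the bound of five had not been improved.

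Our starting point is the idea behind the analysis of the complete graph in \cite{GRV}. When a tree is generated by the random walk of Aldous \cite{Aldous} and Broder \cite{Broder}, each vertex is attached to a nearly random neighbor. So a random $k$-splicer resembles the \emph{$k$-out} graph, in which every vertex picks $k$ neighbors independently. In \cite{GRV} the resemblance is used one vertex set at a time, inside a union bound. Bohman and Frieze \cite{BF} proved that the $3$-out graph is Hamiltonian with high probability, so it is natural to ask whether the resemblance extends to global properties.

For a single tree it does not: independent picks form a tree with a given root only with probability $1/n$. We show that it does as soon as two or more trees are superposed. The picks in a tree are constrained only by the absence of cycles, and this constraint is almost invisible once we forget which tree each edge came from.

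\subsection{Our results}

Let $U^k_n$ be the union of $k$ independent uniformly random spanning trees of the complete graph $K_n$.

\begin{theorem}\label{thm:positive}
With probability $1-o(1)$, the graph $U^3_n$ has a Hamilton cycle.
\end{theorem}

The number three is best possible. The obstruction for two trees is the familiar one for $2$-out graphs, and we include the short proof for completeness.

\begin{theorem}\label{thm:negative}
The probability that $U^2_n$ has a Hamilton cycle is $e^{-\Omega(n)}$.
\end{theorem}

Our main tool compares two random digraphs on $\{1,\dots,n\}$. Both have exactly $k$ arcs leaving each vertex, with loops and repeated arcs allowed. In $\Dind_{n,k}$, all the heads are independent and uniform. To form $\Dtree_{n,k}$, take the trees $T_1,\dots,T_k$ of $U^k_n$, root $T_a$ at vertex $a$, and direct its edges toward the root. Then add one extra arc from each root to an independent uniform vertex. The arcs carry no record of the tree they came from.

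\begin{theorem}\label{thm:transfer}
For every $k\ge2$ there is a constant $C_k$ such that, for all $n\ge k$ and every set $\cA$ of digraphs,
\[
\Pr[\Dtree_{n,k}\in\cA]\le C_k\sqrt{\Pr[\Dind_{n,k}\in\cA]}.
\]
\end{theorem}

In particular, every property that $\Dind_{n,k}$ has with high probability is shared by $\Dtree_{n,k}$. The proof is a second moment computation based on a determinant formula for trees.

Theorem \ref{thm:transfer} does not yet give Theorem \ref{thm:positive}. The three extra arcs must be removed, and repeated picks can create vertices of degree two, both of whose edges are forced into any Hamilton cycle. We handle both problems with the following statement. Let $D_{n,m}$ be the random digraph in which, independently and uniformly, each of the vertices $1,\dots,m$ picks two distinct other vertices and each remaining vertex picks three.

\begin{theorem}\label{thm:robust}
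For every fixed $m$, with probability $1-o(1)$ the undirected graph underlying $D_{n,m}$ has a Hamilton cycle.
\end{theorem}

The case $m=0$ is the theorem of Bohman and Frieze. We deduce the general case from the statement of that theorem, without using its proof. It is the only deep result that we quote.

\subsection{Related work}

Hamiltonicity of $k$-out graphs was proved for $k\ge23$ by Fenner and Frieze \cite{FF}, for $k\ge5$ by Frieze and \L uczak \cite{FL}, and for the optimal range $k\ge3$ by Bohman and Frieze \cite{BF}. For unions of trees, the closest earlier work is \cite{FKT}. The journal version \cite{FGRV} of \cite{GRV} also studies the expansion of a spanning tree supplemented by random picks at each vertex.

The link between labelled trees and mappings is classical; see Joyal \cite{Joyal}. Bijections of this kind turn a random tree into a random mapping by changing some edges. The number of changes is small compared with $n$ but is unbounded, and a Hamilton cycle uses about a third of the edges of a $3$-out graph. So such a bijection does not by itself carry a Hamilton cycle from one model to the other.

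Theorem \ref{thm:transfer} is a one-sided contiguity statement. Proving such statements by a second moment goes back to Robinson and Wormald \cite{RW} and Janson \cite{Janson}; see also Molloy, Robalewska, Robinson and Wormald \cite{MRRW} for unions of random perfect matchings. We bound our second moment by expanding the determinant of a centered matrix into orthogonal monomials. Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG} use this device to study the spectral radius of random matrices. Here it is applied to a symmetrized product of $k$ determinants.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $(k)_d=k(k-1)\cdots(k-d+1)$. Asymptotic statements are for $n\to\infty$ with all other parameters fixed, and \emph{with high probability} means with probability $1-o(1)$.

The \emph{underlying graph} of a digraph is obtained by ignoring directions, loops and multiplicities. Throughout, a digraph is called \emph{Hamiltonian} if its underlying graph has a Hamilton cycle. We write $D-X$ for the digraph left after deleting a vertex set $X$.

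\begin{theorem}[Bohman and Frieze \cite{BF}]\label{thm:BF}
With high probability, $D_{n,0}$ is Hamiltonian.
\end{theorem}

This is the weakest of the usual forms of the theorem. If picks are made with replacement, or loops are allowed, then each list of picks can be completed at random to three distinct other vertices, which only adds edges.

Since $(3)_i/(n-1)_i\le(3/(n-1))^i$ for $n\ge4$, every set $B$ of arcs satisfies
\begin{equation}\label{eq:arcs}
\Pr[B\subseteq D_{n,m}]\le\Bigl(\frac3{n-1}\Bigr)^{|B|}.
\end{equation}

\section{Uniform random spanning trees as mappings}

\paragraph{The density of a tree.}
Say that a map $f\colon[n]\to[n]$ is a \emph{tree rooted at $r$} if iterating $f$ from any vertex eventually reaches $r$. The value $f(r)$ is unrestricted. By Cayley's formula there are $n^{n-2}\cdot n$ such maps. A uniformly random one is the parent map of a uniform spanning tree rooted at $r$, with an independent uniform value at $r$. Its density with respect to a uniformly random map is therefore
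\[
\rho_r(f)=n\cdot\one[f\text{ is a tree rooted at }r].
\]

\paragraph{Expansion in centered variables.}
Let $\cC_r$ be the family of arc sets on $[n]$ that consist of one directed path ending at $r$, possibly with no arcs, and any number of directed cycles, all vertex-disjoint. Loops count as cycles. In a member of $\cC_r$ all in-degrees and out-degrees are at most one, and every vertex other than $r$ that has an incoming arc also has an outgoing arc.

\begin{lemma}\label{lem:expand}
There are signs $\sigma_r(C)\in\{-1,1\}$ such that for every map $f$, writing $X_{vw}=\one[f(v)=w]-1/n$, we have
\[
\rho_r(f)=\sum_{C\in\cC_r}\sigma_r(C)\prod_{(v,w)\in C}X_{vw}.
\]
\end{lemma}

\begin{proof}
Index matrices by $V'=[n]\setminus\{r\}$. Let $F_{vw}=\one[f(v)=w]$, and let $J$ be the all-ones matrix. If $f$ is a tree rooted at $r$, then $F$ is nilpotent and $\det(I-F)=1$. Otherwise $f$ has a cycle inside $V'$. The indicator vector of this cycle is a left null vector of $I-F$, so $\det(I-F)=0$.

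We have $\det(I+J)=n$ and $(J-FJ)_{vw}=\one[f(v)=r]$. Hence
\[
\rho_r(f)=\det\bigl((I-F)(I+J)\bigr)=\det(I-B),\qquad\text{where } B_{vw}=X_{vw}-X_{vr}.
\]
Now $\det(I-B)=\sum_{S\subseteq V'}(-1)^{|S|}\det B_{S,S}$. Expand $\det B_{S,S}$ linearly in its columns. The column $(X_{vr})_{v\in S}$ can be used at most once, since a repeated column gives determinant zero.

If it is not used, the Leibniz formula gives one signed monomial for each permutation of $S$. If it replaces column $w$, we get one for each bijection from $S$ to $(S\setminus\{w\})\cup\{r\}$. Such a bijection is a path from $w$ to $r$ together with disjoint cycles. Each $C\in\cC_r$ arises exactly once, with $S$ its set of tails.
\end{proof}

\section{Splicers and independent picks}

The ratio between the probabilities of a digraph in our two models is an average of products of the densities $\rho_a$. We bound its second moment. After centering, a monomial contributes only if each of its arcs appears in both factors of the square. This leaves a sum over labelled digraphs, which we estimate one vertex at a time.

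\begin{proof}[Proof (of Theorem \ref{thm:transfer}).]
Let $f_1,\dots,f_k$ be independent uniformly random maps. The arcs $(v,f_a(v))$ form $\Dind_{n,k}$. Put $X^a_{vw}=\one[f_a(v)=w]-1/n$, and call the vector $(X^a_{vw})_{w\in[n]}$ \emph{row $(v,a)$}. The rows are independent and identically distributed, with mean zero. Define the polynomial
\[
p(X)=\prod_{a=1}^k\ \sum_{C\in\cC_a}\sigma_a(C)\prod_{(v,w)\in C}X^a_{vw}.
\]
Each of its monomials contains at most one variable from each row. By Lemma \ref{lem:expand},
\[
\Pr[\Dtree_{n,k}\in\cA]=\E\bigl[\one[\Dind_{n,k}\in\cA]\,p(X)\bigr].
\]

For a tuple $\pi=(\pi_v)_{v\in[n]}$ of permutations of $[k]$, let $p^\pi$ be obtained from $p$ by substituting row $(v,\pi_v(b))$ for row $(v,b)$, for all $v$ and $b$. Let $Y$ be the average of $p^\pi$ over all $\pi$. Permuting the picks at a vertex changes neither the digraph nor the joint law of the rows. So we may replace $p$ by $Y$ in the last display. By the Cauchy--Schwarz inequality, it suffices to prove that
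\begin{equation}\label{eq:goal}
\E[Y(X)^2]=O_k(1).
\end{equation}

\medskip\noindent\emph{Reduction to diagrams.}
Let $Z^a_{vw}=X^a_{vw}+\eta_{v,a}/n$, where the $\eta_{v,a}$ are independent uniform signs, independent of $X$. The rows of $Z$ are independent and identically distributed, have mean zero, and satisfy
\begin{equation}\label{eq:cov}
\E[Z^a_{vw}Z^a_{vw'}]=\frac{\one[w=w']}{n}-\frac1{n^2}+\frac1{n^2}=\frac{\one[w=w']}n.
\end{equation}
Since $Y$ is affine in each row, $Y(X)=\E[Y(Z)\mid X]$. By Jensen's inequality and the exchangeability of the rows at each vertex,
\[
\E[Y(X)^2]\le\E[Y(Z)^2]=\E[p(Z)\,p^\pi(Z)],
\]
where $\pi$ is now uniformly random and independent of $Z$.

Fix $\pi$. Consider the monomial of $p$ indexed by $(C_a)_{a\in[k]}$ and the monomial of $p^\pi$ indexed by $(C'_b)_{b\in[k]}$. By independence and \eqref{eq:cov}, their product has expectation zero unless they consist of the same variables. If they do, the expectation is $n^{-\sum_a|C_a|}$. In that case give each arc $(v,w)\in C_a$ the label $(a,b)$, where $\pi_v(b)=a$; the same arc then lies in $C'_b$.

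The result is a \emph{diagram}: a directed multigraph with arc labels in $[k]\times[k]$, in which the arcs with first coordinate $a$ form a member of $\cC_a$ and the arcs with second coordinate $b$ form a member of $\cC_b$. The diagram determines both monomials.

For a vertex $v$ of a diagram, let $O_v$ and $I_v$ be the sets of labels on its outgoing and incoming arcs. Each is a \emph{matching}, meaning that no two of its labels agree in either coordinate. The diagram arises from $\pi$ exactly when $\pi_v(b)=a$ for all $v$ and all $(a,b)\in O_v$. This has probability $\prod_v1/(k)_{|O_v|}$. Discarding signs, we obtain
\begin{equation}\label{eq:diagrams}
\E[Y(X)^2]\le\sum_{\text{diagrams}}\ \prod_{v\in[n]}\frac{n^{-|O_v|}}{(k)_{|O_v|}}.
\end{equation}

\medskip\noindent\emph{Separating the vertices.}
Call the sequence $(O_v,I_v)_{v\in[n]}$ the \emph{profile} of the diagram. If label $(a,b)$ occurs $m_{ab}$ times, then at most $\prod_{a,b}m_{ab}!$ diagrams have a given profile, since it only remains to match tails to heads for each label.

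Let $x_{ab}$, for $a,b\in[k]$, be independent exponential random variables with mean $1/n$, so that $\E[x_{ab}^m]=m!/n^m$. Write $s=\sum_{a,b}x_{ab}$, and $y^M=\prod_{(a,b)\in M}\sqrt{x_{ab}}$ for a matching $M$. For every profile, $\prod_vy^{O_v}y^{I_v}=\prod_{a,b}x_{ab}^{m_{ab}}$. Thus \eqref{eq:diagrams} gives
\begin{equation}\label{eq:profiles}
\E[Y(X)^2]\le\E\Biggl[\ \sum_{\text{profiles}}\ \prod_{v\in[n]}\frac{y^{O_v}y^{I_v}}{(k)_{|O_v|}}\Biggr].
\end{equation}
All terms are nonnegative, so we may enlarge the range of summation.

If $v\notin[k]$, then $v$ is not a root. So every first coordinate that occurs in $I_v$ also occurs in $O_v$, and likewise for second coordinates. In particular $|I_v|\le|O_v|$. Call $v$ \emph{ordinary} if $v\notin[k]$ and $|I_v|=|O_v|$, and \emph{special} otherwise.

\medskip\noindent\emph{Ordinary vertices.}
At an ordinary vertex, $O_v$ and $I_v$ are two perfect matchings between the same sets $A,B\subseteq[k]$. Summing over all such pairs gives
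\[
W=\sum_{d=0}^k\frac1{(k)_d}\sum_{|A|=|B|=d}\Bigl(\sum_{M\colon A\to B}y^M\Bigr)^2
\le\sum_{d=0}^k\frac{d!}{(k)_d}\sum_{|M|=d}\ \prod_{(a,b)\in M}x_{ab},
\]
by the Cauchy--Schwarz inequality. The last inner sum is at most the $d$-th elementary symmetric polynomial in the $k$ numbers $\sum_bx_{ab}$. By Maclaurin's inequality it is at most $\binom kd(s/k)^d$. For $d\le k$ and $k\ge2$ we also have $d!\le((d+1)/2)^d\le(3k/4)^d$. Therefore
\begin{equation}\label{eq:W}
W\le\sum_{d=0}^k\Bigl(\frac sk\Bigr)^d\le\sum_{d=0}^k\frac{(3s/4)^d}{d!}\le e^{3s/4}.
\end{equation}

\medskip\noindent\emph{Special vertices.}
Suppose that $j$ special vertices lie outside $[k]$. Each of them has $|O_v|\ge|I_v|+1$. The total in-degree equals the total out-degree, so
\[
j\le\sum_{v\in[k]}|I_v|\le k^2.
\]
It follows that $L=\sum_{v\text{ special}}(|O_v|+|I_v|)$ satisfies $2j\le L\le2k(k+k^2)$. There are at most $n^j\le n^{L/2}$ choices for the special vertices and $O_k(1)$ choices for their matchings. Their factors in \eqref{eq:profiles} have product at most $s^{L/2}$. Together with \eqref{eq:W}, this yields
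\[
\E[Y(X)^2]\le O_k(1)\sum_{L=0}^{2k(k+k^2)}\E\bigl[(ns)^{L/2}e^{3ns/4}\bigr].
\]
The variable $ns$ is a sum of $k^2$ independent exponentials with mean one, with density proportional to $z^{k^2-1}e^{-z}$. So each expectation is finite and does not depend on $n$. This proves \eqref{eq:goal}.
\end{proof}

\section{Hamiltonicity when a few picks are missing}

We prove Theorem \ref{thm:robust} in two stages. A vertex with only two picks is harmless if some third vertex picks it, because repeating that edge in the opposite direction restores the third pick and changes nothing in the underlying graph. The first three lemmas make this precise.

A vertex with two picks that nobody picks has degree two. We grow a path from it in both directions and remove the path from the graph. We then try to attach the two ends of the path to the rest of the graph. One attempt succeeds with probability bounded away from zero, and we make many attempts by varying the length of the path.

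Digraphs in this section have no loops or repeated arcs, although two opposite arcs are allowed. Such a digraph is \emph{mendable} if every out-degree is two or three, and every vertex of out-degree two has an in-neighbor that is not one of its out-neighbors.

\begin{lemma}\label{lem:mend}
For fixed $m$, the probability that $D_{n,m}$ is mendable and not Hamiltonian is $o(1)$.
\end{lemma}

\begin{proof}
Assume $m\ge1$. By symmetry we may let the vertices of out-degree two form a uniformly random $m$-set. Let $P_0=\binom{n-1}3^{-n}$ be the probability of each outcome of $D_{n,0}$. Each outcome of our model has probability
\[
\binom nm^{-1}\Bigl(\frac{n-3}3\Bigr)^mP_0=O(P_0).
\]
Given a mendable outcome, add an arc from each vertex of out-degree two to an in-neighbor that is not already an out-neighbor. This gives an outcome $D'$ of $D_{n,0}$ with the same underlying graph. Every added arc lies on a directed cycle of length two. So if $D'$ has $Q$ such cycles, it arises from at most $(2Q)^m$ outcomes. The probability in the lemma is therefore at most
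\[
O(1)\cdot\E\bigl[Q^m\,\one[D_{n,0}\text{ is not Hamiltonian}]\bigr],
\]
where $Q$ now counts the cycles of length two in $D_{n,0}$. By \eqref{eq:arcs}, the $i$-th factorial moment of $Q$ is at most $\binom n2^i(3/(n-1))^{2i}=O(1)$. The lemma follows from the Cauchy--Schwarz inequality and Theorem \ref{thm:BF}.
\end{proof}

Let $R$ be a digraph on $N$ vertices. A sequence $(a_1,b_1,\dots,a_t,b_t)$ of its vertices is \emph{linked} if $R$ becomes Hamiltonian when we add new vertices $z_1,\dots,z_t$, with $z_i$ adjacent only to $a_i$ and $b_i$. We call $R$ \emph{$t$-flexible} if at least a $3^{-t}/2$ fraction of the $N^{2t}$ sequences are linked. For $t=0$ this just says that $R$ is Hamiltonian.

\begin{lemma}\label{lem:flex}
For fixed $m$ and $t$, the probability that $D_{N,m}$ is mendable and not $t$-flexible tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $R=D_{N,m}$. Form $R^+$ by adding $t$ new vertices, each of which independently picks three distinct random vertices of $R$. Then $R^+$ is distributed as $D_{N+t,m}$ conditioned on no arc entering its last $t$ vertices, an event whose probability tends to $e^{-3t}$. If $R$ is mendable, so is $R^+$. By Lemma \ref{lem:mend},
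\begin{equation}\label{eq:plus}
\Pr[R\text{ is mendable and }R^+\text{ is not Hamiltonian}]=o(1).
\end{equation}

For each new vertex choose a random ordered pair of distinct vertices from among its three picks. Given $R$, the resulting sequence is uniform among those with $a_i\ne b_i$ for all $i$. If $R^+$ has a Hamilton cycle, then with probability $3^{-t}$ we have chosen exactly the pairs that this cycle uses. So the fraction of linked sequences is at least
\[
(1-1/N)^t\,3^{-t}\,\Pr[R^+\text{ is Hamiltonian}\mid R].
\]
If $R$ is not $t$-flexible and $N$ is large, the conditional probability here is at most $2/3$. Hence the probability in the lemma is at most three times that in \eqref{eq:plus}.
\end{proof}

From now on $D=D_{n,m}$. A vertex set $X$ is \emph{anchored} if every component of the underlying graph induced on $X$ meets $[m]$.

\begin{lemma}\label{lem:remove}
Fix $m$, $\ell$ and $t$. With high probability, $D-X$ is $t$-flexible for every anchored set $X$ such that $|X|\le\ell$ and $D-X$ is mendable.
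\end{lemma}

\begin{proof}
There are $O(n^i)$ sets $X$ with exactly $i$ vertices outside $[m]$. If such a set is anchored, it spans at least $i$ arcs. For $|X|\le\ell$ this has probability $O(n^{-i})$, by \eqref{eq:arcs}. So the expected number of anchored sets of size at most $\ell$ is $O(1)$.

Whether $X$ is anchored depends only on the picks of vertices in $X$, while $D-X$ depends only on the other picks. It therefore suffices to show, uniformly over fixed $X$ with $|X|\le\ell$, that $D-X$ is mendable and not $t$-flexible with probability $o(1)$.

Condition on the out-degrees in $D-X$. If one is less than two, then $D-X$ is not mendable. Otherwise $D-X$ is distributed, up to relabelling, as $D_{n-|X|,m'}$. Here $m'$ is at most $m$ plus the number of arcs entering $X$, so it has bounded expectation. Markov's inequality and Lemma \ref{lem:flex} finish the proof.
\end{proof}

\paragraph{Exploring from the vertices with two picks.}
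Put the picks of each vertex in a uniformly random order. We explore $D$ and build a forest whose vertices are of two kinds, \emph{short} and \emph{full}. The roots are the vertices of $[m]$. They are short and form generation zero. Vertices are processed generation by generation, as follows.
\begin{itemize}
\item To process a short vertex $u$, reveal its two picks that are not yet known, and reveal all arcs entering $u$. If no arc enters $u$, call $u$ \emph{bare} and make these two picks its children, both full. Otherwise $u$ has no children.
\item To process a full vertex $x$, reveal its first two picks and make them full children of $x$. Also reveal all arcs entering $x$ other than the one from its parent, and make their tails short children of $x$.
\end{itemize}
Revealing an arc includes revealing its position in the list of its tail. We process generations $0,\dots,H$, for a fixed $H$. The exploration is \emph{proper} if each newly revealed arc joins the vertex being processed to a vertex that lies outside $[m]$ and has not been seen before. We abandon it if this fails. The \emph{record} is everything that has been revealed.

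Given the record at any time, the lists of different vertices are independent. Each is uniform among the lists that agree with its revealed entries and whose other entries avoid the processed vertices. Suppose that a bounded number of vertices have been seen. Then the next step violates properness with probability $O(1/n)$. The number of arcs from unseen vertices into the vertex being processed is a sum of $n-O(1)$ independent indicators, each of mean $(3+o(1))/n$, so it is asymptotically Poisson with mean $3$.

Consequently, with high probability the exploration is proper and sees at most $\log n$ vertices. Its forest converges in distribution to the corresponding generations of the following \emph{branching forest} with $m$ short roots. A short vertex is bare with probability $e^{-3}$, and then has two full children; otherwise it has none. A full vertex has two full children and a Poisson number of short children, with mean $3$. In particular, the number of bare children of a full vertex is Poisson with mean
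\[
\lambda=3e^{-3}<0.15.
\]

An \emph{arm} is a sequence of full vertices, each a child of the one before. An \emph{$(h,r)$-plan} consists of a set of bare vertices of generation at most $h$, called \emph{centers}, and two arms for each center. These arms start at the two children of the center and end in generation $h+r$. We require that the centers be exactly the bare roots and the bare children of vertices on the arms.

\begin{lemma}\label{lem:plan}
For every $m$ and $\eps>0$ there are $h$ and $t_0$ such that, for every $r\ge1$, the branching forest has an $(h,r)$-plan with at most $t_0$ centers with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Call a full vertex $x$ \emph{solvable} if there is a finite collection of infinite arms such that one starts at $x$, and the others start exactly at the children of the bare children of vertices in the collection. Let $q$ be the probability that a full vertex is solvable. We show that $q=1$.

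The arms starting at $x$ form a binary tree. Each vertex of this tree has no bare child with probability $e^{-\lambda}>1/2$, independently. So with positive probability some infinite arm from $x$ has no bare children at all. Hence $q>0$.

Next, $x$ is solvable if at least one of its two full children is solvable and both children of each of its bare children are solvable. The number of bare children for which the latter fails is Poisson with mean $\lambda(1-q^2)$, independently of the subtrees of the full children. Thus
\[
q\ge\bigl(1-(1-q)^2\bigr)\,e^{-\lambda(1-q^2)}.
\]
Put $z=1-q$ and divide by $q$. Since $1-q^2\le2z$, we get $\ln(1+z)\le2\lambda z\le0.3z$. But $\ln(1+z)\ge z/2$ on $[0,1]$, so $z=0$.

Almost surely, then, the children of all bare roots are solvable. Their collections together give finitely many centers, each with two infinite arms. Choose $h$ and $t_0$ so that, with probability at least $1-\eps$, there is such a family with at most $t_0$ centers, all of generation at most $h$. Cutting its arms at generation $h+r$ gives the plan.
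\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:robust}).]
Fix $\eps>0$, take $h$ and $t_0$ from Lemma \ref{lem:plan}, and fix $r\ge1$. Explore with $H=h+r+1$. With probability at least $1-\eps-o(1)$, the exploration is proper, sees at most $\log n$ vertices, and contains an $(h,r)$-plan with $t\le t_0$ centers. Consider such a record, and choose a plan as a function of the record.

For $1\le j\le r$, cut every arm at generation $h+j$. Each center and its two shortened arms form a path in the underlying graph, and these $t$ paths are vertex-disjoint. Let $X_j$ be the set of their vertices. Every center is either a root or is adjacent to an arm vertex of an earlier generation, so $X_j$ is anchored. Also $|X_j|\le\ell$, where $\ell=t_0(1+2h+2r)$.

We claim that $D-X_j$ is mendable. Let $u\notin X_j$ have out-degree less than three in $D-X_j$. Then $u\in[m]$, or $u$ has an arc into $X_j$. All arcs into $X_j$ have been revealed. None enters a center, and those entering an arm vertex come from its parent, which is in $X_j$, or from its short children. So $u$ is a root or a short child of an arm vertex. In either case $u$ is short and has been processed. It is not bare, as it would then be a center. By properness, the two picks and the in-neighbors revealed when $u$ was processed are all distinct and are not vertices of the forest. So $u$ has out-degree two in $D-X_j$ and has an in-neighbor there that is not an out-neighbor. This proves the claim.

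By Lemma \ref{lem:remove}, applied for each $t\le t_0$, outside an event of unconditional probability $o(1)$ all of $D-X_1,\dots,D-X_r$ are $t$-flexible.

A proper exploration does not reveal the third pick of any full vertex. Given the record, the third picks of the arm vertices are independent of one another and of all other picks. Each is uniform on a set of $n-O(\log n)$ vertices that avoids $X_r$. Let $a_i$ and $b_i$ be the third picks of the two ends of the $i$-th path in $X_j$. Say that \emph{attempt $j$ succeeds} if $(a_1,b_1,\dots,a_t,b_t)$ is linked in $D-X_j$. In that case, replacing each added vertex $z_i$ by the $i$-th path gives a Hamilton cycle of $D$.

We examine the attempts in reverse order. First reveal all picks except the third picks of the arm vertices in generations $h+1,\dots,h+r$. Then reveal these one generation at a time, from $h+r$ down to $h+1$. Just before generation $h+j$ is revealed, every unknown pick belongs to a vertex of $X_j$. So at that moment $D-X_j$ is known, and so are the outcomes of attempts $j+1,\dots,r$. The conditional law of $(a_1,b_1,\dots,a_t,b_t)$ is within total variation distance $o(1)$ of the uniform law on sequences in $D-X_j$. If $D-X_j$ is $t$-flexible, attempt $j$ therefore succeeds with conditional probability at least $3^{-t}/2-o(1)\ge3^{-t_0}/4$.

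Given the record, the probability that every $D-X_j$ is $t$-flexible and every attempt fails is thus at most $(1-3^{-t_0}/4)^r$. Altogether,
\[
\limsup_{n\to\infty}\Pr[D\text{ is not Hamiltonian}]\le\eps+(1-3^{-t_0}/4)^r.
\]
Since $t_0$ does not depend on $r$, we can let $r\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Hamiltonicity of splicers: positive result}

\begin{proof}[Proof (of Theorem \ref{thm:positive}).]
Let $\cA$ be the set of digraphs that can be left non-Hamiltonian by deleting one outgoing arc at each of the vertices $1$, $2$ and $3$. Deleting the three extra arcs of $\Dtree_{n,3}$ leaves a digraph whose underlying graph is $U^3_n$. So if $U^3_n$ is not Hamiltonian, then $\Dtree_{n,3}\in\cA$. By Theorem \ref{thm:transfer}, it is enough to show that $\Pr[\Dind_{n,3}\in\cA]=o(1)$.

Generate $\Dind_{n,3}$ from independent maps $f_1,f_2,f_3$. Let $D^-$ be obtained by discarding the picks $f_1(1),f_2(2),f_3(3)$, then deleting loops and merging repeated arcs. By symmetry among the picks at a vertex,
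\[
\Pr[\Dind_{n,3}\in\cA]\le27\,\Pr[D^-\text{ is not Hamiltonian}].
\]
A given vertex has out-degree less than two in $D^-$ with probability $O(1/n)$ if it lies in $\{1,2,3\}$, and $O(1/n^2)$ otherwise. So with high probability all out-degrees are two or three. A vertex picks itself or repeats a pick with probability at most $6/n$. Hence the number $m$ of vertices of out-degree two has expectation at most $9$.

Given the out-degrees, the out-neighborhoods in $D^-$ are independent and uniform. When all out-degrees are two or three, $D^-$ is thus distributed as $D_{n,m}$ up to relabelling. For every fixed $M$, Theorem \ref{thm:robust} and Markov's inequality show that $D^-$ fails to be Hamiltonian with probability at most $9/M+o(1)$. Letting $M\to\infty$ completes the proof.
\end{proof}

\section{Hamiltonicity of splicers: negative result}

\begin{proof}[Proof (of Theorem \ref{thm:negative}).]
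Call a vertex $w$ of $\Dind_{n,2}$ \emph{blocked} if it is picked by three distinct vertices that nobody picks. Each of these three has degree at most two in the underlying graph. A Hamilton cycle would have to use all three of their edges to $w$, so none exists.

The probability that a given vertex receives exactly three arcs, from distinct vertices of in-degree zero, tends to $e^{-2}(2^3/3!)\,e^{-6}>0$. So the expected number of blocked vertices is $\Omega(n)$. Changing one of the $2n$ independent picks from $x$ to $x'$ can affect only whether $x$, $x'$ and their picks are blocked. By the bounded differences inequality \cite{McDiarmid}, there is no blocked vertex with probability $e^{-\Omega(n)}$.

By Theorem \ref{thm:transfer}, $\Dtree_{n,2}$ is Hamiltonian with probability $e^{-\Omega(n)}$. Its underlying graph contains $U^2_n$.
\end{proof}

\section{Discussion}

Theorem \ref{thm:transfer} is not specific to Hamilton cycles. It reduces high-probability statements about a splicer of the complete graph to statements about independent picks, at the price of $k$ extra arcs. The condition $k\ge2$ enters only in \eqref{eq:W}, where it keeps the exponent below $s$. We have not addressed the converse comparison, for which one would at least have to exclude loops from the independent model.

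Our proof gives no explicit rate in Theorem \ref{thm:positive}, because it uses the Bohman--Frieze theorem only as a limit statement. It would be interesting to find the order of the failure probability, and the largest number of edge-disjoint Hamilton cycles in $U^k_n$ for fixed $k>3$.

Finally, splicers are defined over any base graph. For which dense graphs do three random spanning trees still contain a Hamilton cycle with high probability?

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
The random walk construction of uniform spanning trees and uniform labelled trees.
\emph{SIAM J. Discrete Math.}, 3:450--465, 1990.

\bibitem{BF}
T.~Bohman and A.~Frieze.
Hamilton cycles in 3-out.
\emph{Random Structures \& Algorithms}, 35:393--417, 2009.

\bibitem{BCG}
C.~Bordenave, D.~Chafa\"\i, and D.~Garc\'\i a-Zelada.
Convergence of the spectral radius of a random matrix through its characteristic polynomial.
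\emph{Probab. Theory Related Fields}, 182:1163--1181, 2022.

\bibitem{Broder}
A.~Broder.
Generating random spanning trees.
In \emph{Proc. FOCS}, pages 442--447, 1989.

\bibitem{FF}
T.~Fenner and A.~Frieze.
On the existence of Hamiltonian cycles in a class of random graphs.
\emph{Discrete Math.}, 45:301--305, 1983.

\bibitem{FriezeBib}
A.~Frieze.
Hamilton cycles in random graphs: a bibliography.
arXiv:1901.07139.

\bibitem{FGRV}
A.~Frieze, N.~Goyal, L.~Rademacher, and S.~Vempala.
Expanders via random spanning trees.
\emph{SIAM J. Comput.}, 43:497--513, 2014.

\bibitem{FKT}
A.~Frieze, M.~Karo\'nski, and L.~Thoma.
On perfect matchings and Hamilton cycles in sums of random trees.
\emph{SIAM J. Discrete Math.}, 12:208--216, 1999.

\bibitem{FL}
A.~Frieze and T.~\L uczak.
Hamiltonian cycles in a class of random graphs: one step further.
In \emph{Random Graphs '87}. Wiley, 1990.

\bibitem{GRV}
N.~Goyal, L.~Rademacher, and S.~Vempala.
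Expanders via random spanning trees.
In \emph{Proc. SODA}, pages 576--585, 2009.

\bibitem{Janson}
S.~Janson.
Random regular graphs: asymptotic distributions and contiguity.
\emph{Combin. Probab. Comput.}, 4:369--405, 1995.

\bibitem{Joyal}
A.~Joyal.
Une th\'eorie combinatoire des s\'eries formelles.
\emph{Adv. Math.}, 42:1--82, 1981.

\bibitem{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MRRW}
M.~Molloy, H.~Robalewska, R.~Robinson, and N.~Wormald.
1-factorizations of random regular graphs.
\emph{Random Structures \& Algorithms}, 10:305--321, 1997.

\bibitem{RW}
R.~Robinson and N.~Wormald.
Almost all regular graphs are Hamiltonian.
\emph{Random Structures \& Algorithms}, 5:363--374, 1994.

\end{thebibliography}

\end{document}
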